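\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathscr L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pran}{Pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Prandtl number of a monatomic gas]{Functional calculus and the sharp
bound on the Prandtl number for the Boltzmann and Landau operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prandtl number of a dilute monatomic gas equals $2/3$ for Maxwellian
molecules, and computations going back to Chapman and Enskog put it slightly below
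$2/3$ for other interactions. We prove that it never exceeds $2/3$, for a general
cross section with or without angular cutoff and for the Landau operator. We
determine the case of equality and show that every value in $(0,2/3]$ occurs. The
proof expresses the Dirichlet forms for viscosity and heat conduction through the
harmonic oscillator and the spherical Laplacian of the centre of mass of a
colliding pair.
\end{abstract}

\maketitle

\section{Introduction}

The distribution $f(t,x,v)\ge0$ of a dilute monatomic gas, with $x,v\in\R^3$,
solves the kinetic equation
$$\partial_tf+v\cdot\nabla_xf=Q(f,f).$$
In the Boltzmann model,
$$Q(f,f)=\int_{\R^3}\int_{\Sp^2}B(|v-v_*|,\cos\theta)\,(f'f'_*-ff_*)\,d\sigma\,dv_*,$$
where $f_*,f',f'_*$ denote the values of $f$ at $v_*$ and at
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,$$
and $\theta$ is the angle between $v-v_*$ and $\sigma$. The cross section $B$ is
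non-negative and measurable. It need not be integrable in $\sigma$, and we do not
assume that it is a product of a kinetic factor and an angular factor. In the
Landau model,
$$Q(f,f)=\nabla_v\cdot\int_{\R^3}\Psi(|z|)\big(|z|^2\Id-z\otimes z\big)
\big(f_*\nabla f-f(\nabla f)_*\big)\,dv_*,\qquad z=v-v_*,$$
with $\Psi\ge0$. The Coulomb interaction corresponds to $\Psi(|z|)=|z|^{-3}$. One
speaks of Maxwellian molecules when $B$ or $\Psi$ does not depend on $|v-v_*|$.

Let $M_T(v)=(2\pi T)^{-3/2}e^{-|v|^2/(2T)}$ and $M=M_1$. Writing $f=M(1+h)$ and
linearizing gives $\partial_th+v\cdot\nabla_xh+\sL h=0$, where $\sL$ is a
non-negative operator on the real space $L^2(M)$. We denote the scalar product and
norm of this space by $(\cdot,\cdot)$ and $\|\cdot\|$. In the two models, the
Dirichlet form $D(h)=(\sL h,h)$ is respectively
\begin{align}
D(h)&=\frac14\iiint B\,MM_*\,|h'+h'_*-h-h_*|^2\,d\sigma\,dv\,dv_*,\label{DB}\\
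D(h)&=\frac12\iint\Psi(|z|)\,MM_*\,\big|z\wedge(\nabla h-(\nabla h)_*)\big|^2\,
dv\,dv_*.\label{DL}
\end{align}
For vectors and matrices, all these quantities are summed over the entries.

Consider the Burnett functions
$$\Phi_0=\tfrac18(|v|^4-10|v|^2+15),\qquad \Phi_1=\tfrac12(|v|^2-5)v,\qquad
\Phi_2=v\otimes v-\tfrac13|v|^2\Id,$$
whose squared norms are $15/8$, $15/2$ and $10$. In the Navier--Stokes limit
\cite{CC,BGL}, the viscosity, the heat conductivity and the Prandtl number are
\begin{equation}\label{coef}
\eta=\frac1{10}(\sL^{-1}\Phi_2,\Phi_2),\qquad
\kappa=\frac13(\sL^{-1}\Phi_1,\Phi_1),\qquad \Pran=\frac{5\eta}{2\kappa}.
\end{equation}
The molecular mass, the density and the temperature are normalized to $1$. Other
values only rescale the cross section.

For Maxwellian molecules, $\Phi_1$ and $\Phi_2$ are eigenfunctions of $\sL$ and
$\Pran=2/3$. Equivalently, the Eucken factor $\kappa/(c_v\eta)$, with $c_v=3/2$,
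equals $5/2$. Chapman and Enskog found that the first approximation by Sonine
polynomials gives the same value for every cross section. For the usual molecular
models, the higher approximations all move the Eucken factor above $5/2$
\cite{Enskog,CC,HCB}. In Kihara's approximation \cite{Kihara}, the first
approximations to $\eta$ and $\kappa$ are multiplied by $1+\frac3{49}\xi^2$ and
$1+\frac2{21}\xi^2$, with the same number $\xi$. For hard spheres, Pekeris and
Alterman \cite{PA} computed the factors $1.0160$ and $1.0252$, so that
$\Pran\approx0.661$. Braginskii's ion coefficients \cite{Brag} give
$\Pran\approx0.62$ for the Coulomb interaction.

These computations raise the question whether
\begin{equation}\label{question}
\Pran\le 2/3
\end{equation}
holds for all monatomic gases. To our knowledge, the evidence for
\eqref{question} has so far been limited to approximate formulas and to numerical
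work on particular interactions. The Sonine method does not decide the question,
because it approximates both $\eta$ and $\kappa$ from below. Conservation laws and
isotropy do not decide it either, since the BGK model has $\Pran=1$.

In this paper we prove \eqref{question}, characterize equality, and show that no
other restriction on $\Pran$ holds for general cross sections. The method comes
from the work of Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX}. Using the
diagonalization of Wang Chang and Uhlenbeck \cite{WU}, they viewed the linearized
Boltzmann and Landau operators for Maxwellian molecules as two functions of the
harmonic oscillator and the spherical Laplacian, and compared them eigenvalue by
eigenvalue. For other molecules, $\sL$ no longer commutes with the harmonic
oscillator in $v$. However, a collision does not change the centre of mass
$(v+v_*)/2$, so the same functional calculus is always available in that variable.
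We use it to compare two angular sectors of one operator.

Several other ingredients are classical. The variational description of
\eqref{coef} is due to Enskog and Kohler \cite{Enskog,Kohler}, and the reduction to
isotropic fields is standard \cite{DG}. Oscillator expansions in the centre of mass
were used by Kumar \cite{Kumar} to compute matrix elements, and oscillator
representations of collision operators have recently been developed by Karlin
\cite{Karlin1,Karlin2}. Exploiting operators that commute with collisions on
functions of the pair $(v,v_*)$ is an idea found in \cite{Villani,GS}.

\section{Statements of the main results}

We use the variables
$$V=\frac{v+v_*}2,\qquad y=\frac{v-v_*}2,\qquad r=|y|,$$
in which $MM_*\,dv\,dv_*$ becomes $d\nu=M_{1/2}(V)M_{1/2}(y)\,dV\,dy$. To a function
$h$ we associate
$$F_h(V,y)=h(V+y)+h(V-y).$$
Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$ in $y/|y|$, and
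let $P_l$ be the Legendre polynomials. Set
$$w_l(r)=\int_{\Sp^2}B(2r,\cos\theta)\big(1-P_l(\cos\theta)\big)d\sigma
\qquad\text{or}\qquad w_l(r)=4l(l+1)\Psi(2r),$$
according to the model. In both cases (see Section~\ref{forms}),
\begin{equation}\label{Dw}
D(h)=\frac12\sum_{l\ge2,\ l\text{ even}}\int w_l(r)\,|\Pi_lF_h|^2\,d\nu .
\end{equation}
The function $w=w_2$ plays a special role. For the Boltzmann operator,
$w=\frac32\int B\sin^2\theta\,d\sigma$ is, up to a constant, the relative speed
times the viscosity cross section. We write
$$\av{u}=\frac4{15}\int_{\R^3}u(|y|)\,|y|^4M_{1/2}(y)\,dy
=\frac2{\Gamma(7/2)}\int_0^\infty u(r)\,r^6e^{-r^2}dr,$$
so that $\av1=1$. Our only assumptions on the interaction are
\begin{equation}\label{hyp}
\av{w\,e^{\varepsilon r^2}}<\infty\ \text{ for some }\varepsilon>0,\qquad
1/w\in L^1_{\rm loc}(0,\infty).
\end{equation}
They hold for hard spheres, for inverse power laws with or without cutoff, and for
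the Landau--Coulomb operator.

We take for $\sL$ the self-adjoint operator of the closed form \eqref{Dw}, with
form domain $\{h\in L^2(M):D(h)<\infty\}$. With $\alpha_0=\alpha_1=1$ and
$\alpha_2=2/3$, define for $\lambda\ge0$ and $j=0,1,2$,
\begin{equation}\label{Gj}
G_j(\lambda)=\|\Phi_j\|^{-2}\sup_{h\in L^2(M)}
\big\{2(h,\Phi_j)-\lambda\|h\|^2-\alpha_jD(h)\big\}\in(0,+\infty].
\end{equation}
Here $h$ is a scalar, a vector or a symmetric traceless matrix, like $\Phi_j$. For
$\lambda>0$ the supremum equals $((\lambda+\alpha_j\sL)^{-1}\Phi_j,\Phi_j)$. For
$\lambda=0$ it equals $(h,\Phi_j)$ whenever $\alpha_j\sL h=\Phi_j$. The precise
meaning of \eqref{coef} is therefore
\begin{equation}\label{coef2}
\eta=\tfrac23G_2(0),\qquad\kappa=\tfrac52G_1(0),\qquad
\Pran=\frac23\,\frac{G_2(0)}{G_1(0)},
\end{equation}
the last quantity being defined when $\kappa<\infty$. The $k$-th Sonine
approximation $G_j^{[k]}$, $k\geq 1$, is obtained by restricting the supremum to
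polynomials of degree at most $2k+2-j$.

The three Burnett functions come from a single potential. Indeed
$\Phi_j=S_j\Phi_0$, where
$$S_0=\Id,\qquad S_1=\nabla,\qquad S_2=\nabla^2-\tfrac13\Id\,\Delta .$$
Let $\PP_{N,l}$, for $l\ge0$ and $N\in l+2\mathbb N$, be the joint spectral
projections in $L^2(M_{1/2}(V)dV)$ of the harmonic oscillator
$-\frac12\Delta_V+V\cdot\nabla_V$, with eigenvalue $N$, and of $-\Delta_{\Sp^2}$,
with eigenvalue $l(l+1)$. Put
\begin{equation}\label{mj}
m_0(N,l)=1,\qquad m_1(N,l)=N,\qquad m_2(N,l)=\frac{2N(N-2)+l(l+1)}3 .
\end{equation}
Let $(R_n)_{n\ge0}$ be the radial polynomials of degree $2n$ that are orthogonal in
$L^2(M)$, normalized by $\|R_n\|=\|\Phi_0\|$ and $R_2=\Phi_0$. Let $\cX_j$ be the
space of functions $\chi=\sum c_nR_n$ with $\sum(1+n)^jc_n^2<\infty$. By
Lemma~\ref{hermite}, $S_j$ maps $\cX_j$ continuously into $L^2(M)$. For
$\chi\in\cX_0$, set
$$D_{N,l}(\chi)=\frac12\int w_l(r)\,|\PP_{N,l}F_\chi|^2\,d\nu\in[0,+\infty].$$
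The first result diagonalizes three Dirichlet forms simultaneously.

\begin{proposition}\label{diag}
For $j=0,1,2$ and $\chi\in\cX_j$,
$$D(S_j\chi)=2^j\sum_{\substack{2\le l\le N\\ l,N\text{ even}}}m_j(N,l)\,D_{N,l}(\chi).$$
\end{proposition}

The interaction enters only through the non-negative numbers $D_{N,l}(\chi)$, which
do not depend on $j$. Comparing the multipliers gives the main result.

\begin{theorem}\label{main}
Assume \eqref{hyp}. For all $\lambda\ge0$ and $k\ge1$,
$$G_2(\lambda)\le G_1(\lambda)\le G_0(\lambda),\qquad
G_2^{[k]}(\lambda)\le G_1^{[k]}(\lambda)\le G_0^{[k]}(\lambda).$$
In particular $\kappa\ge\frac{15}4\eta$, so that $\Pran\le2/3$. The same bound holds
at every order of the Sonine approximation.
\end{theorem}

For $\lambda>0$, the theorem compares the Laplace transforms of the Green--Kubo
correlation functions of the stress and of the heat flux. Letting $k\to\infty$
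shows that it remains true if $\sL$ is defined by closing $D$ from the polynomials.
The next result gives explicit bounds on both sides and the case of equality.

\begin{theorem}\label{equal}
Assume \eqref{hyp}. Then
\begin{equation}\label{chain}
\frac2{\av w}\le\eta\le\frac4{15}\,\kappa\le2\,\av{1/w}.
\end{equation}
When $\kappa<\infty$, we have $\Pran=2/3$ if and only if $w$ is constant almost
everywhere.
\end{theorem}

The first inequality in \eqref{chain} is the classical first Sonine approximation.
The last one gives upper bounds for both coefficients. Suppose for instance that
$B=|v-v_*|^\gamma b(\cos\theta)$ with $0<\int b\sin^2\theta\,d\sigma<\infty$, or
that $\Psi=|v-v_*|^\gamma$, and that $0<|\gamma|<7$. Then
$$\frac23\,\frac{\Gamma(\frac72)^2}{\Gamma(\frac{7+\gamma}2)\Gamma(\frac{7-\gamma}2)}
\le\Pran<\frac23 .$$
For hard spheres the lower bound is $25\pi/128\approx0.614$. Another consequence
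concerns the ES--BGK model, whose Prandtl number ranges over $[2/3,+\infty)$
\cite{ALPP}. It can reproduce the exact ratio $\kappa/\eta$ of a monatomic gas only
when $w$ is constant.

Finally, there is no universal positive lower bound.

\begin{theorem}\label{range}
The set of Prandtl numbers of the Boltzmann operators that satisfy \eqref{hyp} and
$\kappa<\infty$ is exactly $(0,2/3]$. Every value is attained by a cross section
$B=Ce^{-a|v-v_*|^2}$ with $a\ge0$.
\end{theorem}

We do not claim that these Gaussian cross sections derive from a potential. All the
results concern a single species of classical particles without internal energy.

\section{Proof of the main results}

\subsection{Proof of Proposition~\ref{diag}}
Let first $\chi$ be a radial polynomial. Then $F_\chi$ is a polynomial in $|V|^2$,
$|y|^2$ and $V\cdot y$, even in the last variable. Hence
$$F_\chi(V,y)=\sum_{l\text{ even}}A_l(|V|,|y|)\,P_l\Big(\frac{V\cdot y}{|V||y|}\Big).$$
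The term of index $l$ is a spherical harmonic of degree $l$ in the direction of
$y$, and also in the direction of $V$. Therefore
\begin{equation}\label{transfer}
\Pi_lF_\chi=\sum_{N\in l+2\mathbb N}\PP_{N,l}F_\chi .
\end{equation}
Write $S_j^V$ for $S_j$ acting in the variable $V$. We have
$F_{S_j\chi}=S_j^VF_\chi$, and $S_j^V$ commutes with $\Pi_l$. For fixed $y$, apply
Lemma~\ref{hermite}(i) with $T=1/2$ to \eqref{transfer}. For every bounded
measurable $\omega\ge0$, this gives
\begin{equation}\label{local}
\int\omega(r)|\Pi_lF_{S_j\chi}|^2d\nu
=2^j\sum_Nm_j(N,l)\int\omega(r)|\PP_{N,l}F_\chi|^2d\nu .
\end{equation}

Let now $\chi\in\cX_j$, and let $\chi_k$ be the partial sums of its expansion. The
map $h\mapsto F_h$ is bounded from $L^2(M)$ to $L^2(\nu)$, so the left side of
\eqref{local} for $\chi_k$ converges to the left side for $\chi$. Applying
\eqref{local} to $\chi_k-\chi_{k'}$ shows that
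$(m_j^{1/2}\PP_{N,l}F_{\chi_k})_N$ is a Cauchy sequence in
$\ell^2(L^2(\omega\,d\nu))$. Its limit is identified term by term, so \eqref{local}
holds for $\chi$. Take $\omega=\min(w_l,K)$, let $K\to\infty$, and sum over the even
$l\ge2$ as in \eqref{Dw}. This proves the proposition.

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Reduction to a radial potential}\label{reduc}
A matrix $O\in O(3)$ acts on scalar, vector and matrix fields by
$$h\mapsto h(O^{-1}\cdot),\qquad h\mapsto Oh(O^{-1}\cdot),\qquad
h\mapsto Oh(O^{-1}\cdot)O^{-1}.$$
The functional in \eqref{Gj} is concave, upper semicontinuous and invariant. It
therefore does not decrease when $h$ is averaged over the group. The value at $v$
of an invariant field is fixed by the stabilizer of $v$. So the invariant fields
have the forms $p(|v|)$, $p(|v|)v$ and $p(|v|)\Phi_2(v)$.

Averaging preserves polynomials and does not raise their degree. In particular,
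polynomial fields are dense among invariant fields. For a function $K$ of one
variable,
\begin{equation}\label{radial}
S_1\big[K(\tfrac12|v|^2)\big]=K'(\tfrac12|v|^2)\,v,\qquad
S_2\big[K(\tfrac12|v|^2)\big]=K''(\tfrac12|v|^2)\,\Phi_2(v).
\end{equation}
Thus every invariant polynomial field of degree at most $2k+2-j$ equals $S_j\chi$,
with $\chi$ a radial polynomial of degree at most $2k+2$. By
Lemma~\ref{hermite}(i), the fields $(S_jR_n)_{n\ge j}$ form an orthogonal basis of
the invariant fields, and $\|S_jR_n\|^2=m_j(2n,0)\|\Phi_0\|^2$. Hence the invariant
fields in $L^2(M)$ are exactly the $S_j\chi$ with $\chi=\sum c_nR_n\in\cX_j$, and
\begin{equation}\label{cdef}
\frac{(S_j\chi,\Phi_j)}{\|\Phi_j\|^2}=c_2=:c(\chi)\qquad(j=0,1,2).
\end{equation}
The entries of $S_jR_0$ and $S_jR_1$ are collision invariants. Removing these two
terms changes neither $D(S_j\chi)$ nor $c(\chi)$, and does not increase
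$\|S_j\chi\|$. Setting
$$\cI_j(\chi)=\frac{\|S_j\chi\|^2}{\|\Phi_j\|^2},\qquad
\cE_j(\chi)=\frac{\alpha_jD(S_j\chi)}{\|\Phi_j\|^2},$$
we obtain
\begin{equation}\label{var}
G_j(\lambda)=\sup\big\{2c(\chi)-\lambda\cI_j(\chi)-\cE_j(\chi):\
\chi\in\cX_j,\ c_0=c_1=0\big\}.
\end{equation}
For $\lambda=0$ the condition $c_0=c_1=0$ may be dropped. The formula for
$G_j^{[k]}$ is the same, with $\deg\chi\le2k+2$.

\subsubsection{Comparison of the multipliers}
When $c_0=c_1=0$,
$$\cI_0=\sum_{n\ge2}c_n^2,\qquad\cI_1=\sum_{n\ge2}\frac n2\,c_n^2,\qquad
\cI_2=\sum_{n\ge2}\frac{n(n-1)}2\,c_n^2,$$
so that $\cI_0\le\cI_1\le\cI_2$. Proposition~\ref{diag} gives
\begin{equation}\label{Ej}
\cE_0=\frac8{15}\sum D_{N,l},\qquad
\cE_1=\frac8{15}\sum\frac N2\,D_{N,l},\qquad
\cE_2=\frac8{15}\sum\frac{m_2(N,l)}2\,D_{N,l},
\end{equation}
where the sums run over even $l$ and $N$ with $2\le l\le N$. For these indices
$N/2\ge1$, and
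\begin{equation}\label{key}
3\big(m_2(N,l)-N\big)\ge2N^2-7N+6=(2N-3)(N-2)\ge0 .
\end{equation}
Hence $\cE_0\le\cE_1$ on $\cX_1$ and $\cE_1\le\cE_2$ on $\cX_2$. Since
$\cX_2\subset\cX_1\subset\cX_0$, Theorem~\ref{main} follows from \eqref{var} and
\eqref{coef2}.

The inequality $m_2\ge m_1$ fails at $(N,l)=(1,1)$, $(2,0)$ and $(3,1)$. These
indices do not occur in \eqref{Ej} for physical reasons. An elastic binary
collision preserves $|y|$, which removes $l=0$. The two particles are identical,
which removes odd $l$.

\subsection{Proof of Theorem~\ref{equal}}
We first compute the lowest terms of \eqref{Ej}. For $\chi\in\cX_0$, the function
$g=\chi*M_{1/2}$ is smooth and radial. Write $g(y)=K(\rho)$ with $\rho=r^2/2$, and
put $q=q_\chi=K''$. In this subsection primes denote derivatives in $\rho$.

\begin{lemma}\label{low}
There are absolute constants $C_1,C_2>0$ such that, for $\chi\in\cX_0$,
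$$c(\chi)=\av q,\qquad D_{2,2}(\chi)=\tfrac58\av{wq^2},$$
$$D_{4,4}(\chi)=C_1\av{w_4\,r^4(q'')^2},\qquad
D_{4,2}(\chi)=C_2\av{w\,(r^2q''+7q')^2}.$$
\end{lemma}

\begin{proof}
Since $M_{1/2}(V)\le C_yM(V\pm y)$, the function $F_\chi(\cdot,y)$ belongs to
$L^2(M_{1/2})$ for every $y$. Its convolution with $M_{1/2}$ is
$$g(y+V)+g(y-V),\qquad g(y+V)=K\big(\rho+V\cdot y+\tfrac12|V|^2\big).$$
By Lemma~\ref{hermite}(iii), we can read $\PP_{N,l}F_\chi$ from the Taylor expansion
of this function in $V$. The terms of degree $2$ and $4$ are
$$q\,(V\cdot y)^2+K'|V|^2\qquad\text{and}\qquad
\tfrac1{12}q''(V\cdot y)^4+\tfrac12q'(V\cdot y)^2|V|^2+\tfrac14q|V|^4 .$$
Write $V\cdot y=|V|rx$, and use $x^2=\frac23P_2+\frac13$ and
$x^4=\frac8{35}P_4+\frac47P_2+\frac15$. The components of degree $4$ with $l=4$ and
$l=2$ are
$$\tfrac2{105}\,r^4q''\,|V|^4P_4(x)\qquad\text{and}\qquad
\tfrac1{21}\,r^2(r^2q''+7q')\,|V|^4P_2(x).$$
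This gives the formulas for $D_{4,4}$ and $D_{4,2}$. The component of degree $2$
with $l=2$ is harmonic, so
$$\PP_{2,2}F_\chi=q\,\Phi_2(y):\Phi_2(V).$$
For a symmetric traceless matrix $A$, we have
\begin{equation}\label{quad}
\int(A:\Phi_2)^2M_T=2T^2|A|^2 .
\end{equation}
Since $|\Phi_2(y)|^2=\frac23r^4$, it follows that
$D_{2,2}=\frac16\int wq^2r^4M_{1/2}\,dy=\frac58\av{wq^2}$. The same computation with
$w=1$ gives $\av{q^2}\le C\|\chi\|^2$. It is therefore enough to prove
$c(\chi)=\av q$ for polynomials.

Under $\nu$, the conditional law of $y$ given $v=V+y$ is an isotropic Gaussian with
mean $v/2$. The entries of $\Phi_2$ are harmonic, so the conditional mean of
$\Phi_2(y)$ is $\Phi_2(v)/4$. By \eqref{cdef} and \eqref{radial},
$$10\,c(\chi)=4\int(S_2\chi)(V+y):\Phi_2(y)\,d\nu
=4\int q\,|\Phi_2(y)|^2M_{1/2}(y)\,dy=10\av q .\qedhere$$
\end{proof}

\subsubsection{The explicit bounds}
By \eqref{Ej} and Lemma~\ref{low},
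$$2c(\chi)-\cE_0(\chi)\le\av{2q-\tfrac13wq^2}\le3\av{1/w},$$
so $G_0(0)\le3\av{1/w}$. For $\chi=\Phi_0$ we have $q=1$, and $D_{2,2}$ is the only
non-zero term of \eqref{Ej}. Thus $\cE_2(\Phi_0)=\frac13\av w$, and testing
\eqref{var} with multiples of $\Phi_0$ gives $G_2(0)\ge3/\av w$. Together with
Theorem~\ref{main} and \eqref{coef2}, this proves \eqref{chain}. If $w$ is
constant, the two ends of \eqref{chain} coincide and $\Pran=2/3$.

\subsubsection{The case of equality}
Assume conversely that $G_1(0)=G_2(0)=G<\infty$. Put $J_j=2c-\cE_j$, and choose
$\chi_k\in\cX_2$ with $J_2(\chi_k)\to G$. By homogeneity $c^2\le G\cE_2$, so the
sequence $\cE_2(\chi_k)$ is bounded. Write
$$\cE_2(\chi)=\tfrac13\av{wq_\chi^2}+\mathcal R(\chi),$$
where $\mathcal R$ collects the terms of \eqref{Ej} with $N\ge4$. For $N\ge4$ and
$l\ge2$, we have $6m_2-11N\ge(4N-3)(N-4)\ge0$. Hence
\begin{equation}\label{R0}
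\tfrac5{11}\mathcal R(\chi_k)\le\cE_2(\chi_k)-\cE_1(\chi_k)
=J_1(\chi_k)-J_2(\chi_k)\le G-J_2(\chi_k)\longrightarrow0 .
\end{equation}
In particular $D_{4,4}(\chi_k)$ and $D_{4,2}(\chi_k)$ tend to zero.

Let $q_k=q_{\chi_k}$, and let $I\subset(0,\infty)$ be a compact interval. Since
$w_4\ge\frac5{12}w$ (see Section~\ref{forms}), Lemma~\ref{low} gives
$\int_Iw(q_k')^2dr\to0$. Moreover $\int_Iwq_k^2dr$ is bounded. As $1/w\in L^1(I)$,
the Cauchy--Schwarz inequality shows that $\int_I|q_k'|dr\to0$ and that
$\int_I|q_k|dr$ is bounded. Along a subsequence, $q_k$ therefore converges locally
uniformly on $(0,\infty)$ to a constant $q_\infty$. Since $\av{wq_k^2}$ is bounded,
the convergence also holds weakly for the scalar product $\av{w\,\cdot\,\cdot}$.

Let $\zeta$ be a radial polynomial. We use the same letters for quadratic forms and
their polar forms. From $J_2(\chi_k+\varepsilon\zeta)\le G$ for all real
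$\varepsilon$, we get
$$\big(c(\zeta)-\cE_2(\chi_k,\zeta)\big)^2\le\big(G-J_2(\chi_k)\big)\cE_2(\zeta)
\longrightarrow0 .$$
By \eqref{R0}, $\mathcal R(\chi_k,\zeta)\to0$. Passing to the limit yields
$$\av{q_\zeta}=\tfrac13q_\infty\av{wq_\zeta}.$$
Convolution with $M_{1/2}$ is a bijection of the radial polynomials, so $q_\zeta$
ranges over all polynomials in $r^2$. Consider the signed measure
$(3-q_\infty w)r^6e^{-r^2}dr$ in the variable $r^2$. All its moments vanish, and by
\eqref{hyp} its Laplace transform is analytic near the origin. The measure is
therefore zero, so $q_\infty w=3$ almost everywhere. This proves
Theorem~\ref{equal}.

\subsection{Proof of Theorem~\ref{range}}
By \eqref{chain}, $0<\Pran\le2/3$ whenever $\kappa<\infty$. For $t\in(0,1/2]$, set
$$T=\frac1{2(1-t)}\in(\tfrac12,1],\qquad\delta=tT=T-\frac12,\qquad
B=\frac1{4\pi}\frac{M_\delta(y)}{M_{1/2}(y)} .$$
This cross section has the announced form and satisfies \eqref{hyp}. It is constant
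for $t=1/2$, and then $\Pran=2/3$. We show that $\kappa$ is finite, that $\Pran$ is
continuous in $t$, and that $\Pran\to0$ as $t\to0$. The theorem then follows from
the intermediate value theorem.

\subsubsection{Diagonalization at the temperature $T$}
Here $w_l=M_\delta/M_{1/2}$ for all $l\ge1$, so that
$$D(h)=\frac12\iint|(1-\Pi_0)F_h|^2M_{1/2}(V)M_\delta(y)\,dV\,dy .$$
Under this measure $V\pm y$ has law $M_T$. Thus $D$ is a bounded form on
$L^2(M_T)$, a space that contains $L^2(M)$. The functional $h\mapsto(h,\Phi_j)$ is
also bounded on $L^2(M_T)$, because $\int|\Phi_j|^2M^2/M_T<\infty$ for $T>1/2$.
Consequently $G_j(0)$ is a supremum over polynomials and, by Section~\ref{reduc},
over radial polynomial potentials.

In dimension three, $\Delta^n|v|^{2n}=(2n+1)!$. By Lemma~\ref{hermite}(ii), the
radial polynomials
$$U_n=\big((2n+1)!\big)^{-1/2}\,T^{-n}\,e^{-T\Delta/2}|v|^{2n}$$
are orthonormal in $L^2(M_T)$. The entries of $S_jU_n$ are Hermite polynomials of
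degree $2n-j$ for $M_T$. By Lemma~\ref{hermite}(iv), those of $F_{S_jU_n}$ are
Hermite polynomials of total degree $2n-j$ for $M_{1/2}\otimes M_\delta$. This
property is preserved by rotations of $y$, and hence by $\Pi_0$. So the $U_n$ are
orthogonal for each form $\cE_j$. Both $c$ and $\cE_j$ vanish on $U_0$ and $U_1$,
and therefore
\begin{equation}\label{series}
G_j(0)=\sum_{n\ge2}\frac{c(U_n)^2}{\cE_j(U_n)} .
\end{equation}
The denominators are positive, by \eqref{top} below.

\subsubsection{Estimates of the terms}
We write $X\asymp Y$ when $C^{-1}Y\le X\le CY$ with an absolute constant $C$. Since
$\Delta^2M=8\Phi_0M$, we have $c(\chi)=\frac1{15}\int(\Delta^2\chi)M$. Moreover
$\int pM=(e^{\Delta/2}p)(0)$ for every polynomial $p$. Hence
$$c(U_n)=\frac{\sqrt{(2n+1)!}}{15\,T^n\,(n-2)!}\Big(\frac{1-T}2\Big)^{n-2}.$$
As $(1-T)/T=1-2t$, Stirling's formula gives
\begin{equation}\label{cn}
c(U_n)^2\asymp n^{9/2}(1-2t)^{2n-4},\qquad n\ge2,
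\end{equation}
with the convention $0^0=1$.

By Lemma~\ref{hermite}(iv), the part of $U_n(V\pm y)$ of Hermite degree $N$ in $V$
has degree $2n-N$ in $y$, and its squared norm is $\binom{2n}N(1-t)^Nt^{2n-N}$. For
$N=2n$ it does not depend on $y$. Thus $D_{N,l}(U_n)=0$ for $N\ge2n$ and $l\ge2$,
and
\begin{equation}\label{binom}
\sum_{l\ge2}D_{N,l}(U_n)\le2\binom{2n}N\,t^{2n-N}.
\end{equation}
For $N=2n-2$ the degree in $y$ is $2$, so only $l=2$ contributes. By
Lemma~\ref{hermite}(iii), applied in the variable $y$, the corresponding part of
$F_{U_n}$ is $\Phi_2(y):(S_2U_n*M_\delta)(V)$. Parts (iv) and (i) of the same lemma
give
$$\int|S_2U_n*M_\delta|^2M_{1/2}=(1-t)^{2n-2}\,T^{-2}\,m_2(2n,0).$$
Using \eqref{quad}, we obtain
\begin{equation}\label{top}
D_{2n-2,2}(U_n)=\tfrac83\,n(n-1)\,t^2(1-t)^{2n-2}.
\end{equation}
In particular $\cE_j(U_n)\ge\frac8{15}t^2(1-t)^{2n}$. The $n$-th term of
\eqref{series} is then at most
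$$Ct^{-2}n^{9/2}\Big(\frac{1-2t}{1-t}\Big)^{2n-4},$$
and it is a continuous function of $t$. The series converge uniformly on
$[t_0,1/2]$ for every $t_0>0$. So $\kappa$ is finite and $\Pran$ is continuous on
$(0,1/2]$.

\subsubsection{The limit $t\to0$}
Fix $n\ge2$. By \eqref{Ej}, \eqref{binom} and \eqref{top}, the quantity
$t^{-2}\cE_2(U_n)$ tends to a limit $\asymp n^4$. By \eqref{cn},
$t^2c(U_n)^2/\cE_2(U_n)$ tends to a limit $\asymp n^{1/2}$. Fatou's lemma gives
$t^2G_2(0)\to+\infty$, whereas each single term of \eqref{series} is $O(t^{-2})$.
For every fixed $n_0$, it follows that
\begin{equation}\label{tail}
\sum_{n>n_0}\frac{c(U_n)^2}{\cE_2(U_n)}=(1-o(1))\,G_2(0),\qquad t\to0 .
\end{equation}

Next we split the sum \eqref{Ej} for $\cE_1(U_n)$ at $N=n$. For $N>n$ we have
$N/m_2(N,l)\le3/(2(n-1))$. By \eqref{binom}, the terms with $N\le n$ contribute at
most $\frac8{15}n4^nt^n$. For $t\le1/16$, this yields
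$$\frac{\cE_1(U_n)}{\cE_2(U_n)}\le\frac3{2(n-1)}+\frac{n4^nt^{n-2}}{(1-t)^{2n}}
\le\frac3{2(n-1)}+256\,n\Big(\frac{64}{225}\Big)^n .$$
Given $\varepsilon>0$, choose $n_0$ such that the right side is at most
$\varepsilon$ for all $n>n_0$. Then \eqref{series} and \eqref{tail} give
$G_1(0)\ge\varepsilon^{-1}(1-o(1))G_2(0)$. Hence $\Pran\to0$ as $t\to0$, and
Theorem~\ref{range} is proved.

\section{Miscellanea}

\subsection{The Dirichlet forms}\label{forms}
A collision fixes $V$ and replaces $y$ by $r\sigma$. For a bounded cross section and
$F\in L^2(\Sp^2)$, the Funk--Hecke formula gives
$$\iint B(2r,\omega\cdot\sigma)|F(\sigma)-F(\omega)|^2d\sigma\,d\omega
=2\sum_{l\ge1}w_l(r)\int|\Pi_lF|^2d\omega .$$
By monotone convergence, this identity holds in $[0,+\infty]$ for every $B\ge0$.
Since $F_h$ is even in $y$, formula \eqref{DB} becomes \eqref{Dw}. In the Landau
case, $\nabla h-(\nabla h)_*=\nabla_yF_h$ and $z=2y$. The integrand of \eqref{DL} is
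thus $4\Psi(2r)|\nabla_{\Sp^2}F_h|^2$, and \eqref{Dw} follows again.

The form \eqref{Dw} is an increasing limit of bounded non-negative forms on
$L^2(M)$. It is therefore convex, lower semicontinuous and closed. For even $l$,
the polynomial $1-P_l(x)$ is divisible by $1-x^2$, so $w_l\le C_lw$. If $h$ is a
polynomial, only finitely many $\Pi_lF_h$ are non-zero, and those with $l\ge2$ are
polynomials that vanish to second order at $y=0$. By \eqref{hyp}, every polynomial
is then in the form domain. Finally,
$$1-P_2(x)=\tfrac32(1-x^2),\qquad1-P_4(x)=\tfrac58(1-x^2)(1+7x^2),$$
so $w_4\ge\frac5{12}w$ for the Boltzmann operator. For the Landau operator,
$w_4=\frac{10}3w$.

\subsection{The harmonic oscillator and the spherical Laplacian}
The Hermite polynomials of degree $N$ for $M_T$ are the polynomials
$e^{-T\Delta/2}p$ with $p$ homogeneous of degree $N$. They form the eigenspace of
$\mathcal N=-T\Delta+v\cdot\nabla$ for the eigenvalue $N$. Taking $p=|v|^{N-l}H$,
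with $H$ a homogeneous harmonic polynomial of degree $l$, gives the joint
eigenspaces $E_{N,l}$ of $\mathcal N$ and $-\Delta_{\Sp^2}$. Their orthogonal sum is
$L^2(M_T)$. We denote by $u_{N,l}$ the components of $u$, and by $\|\cdot\|_T$ the
norm of $L^2(M_T)$.

\begin{lemma}\label{hermite}
\begin{itemize}
\item[(i)] For every polynomial $u$ and $j=0,1,2$,
$$T^j\|S_ju\|_T^2=\sum_{N,l}m_j(N,l)\|u_{N,l}\|_T^2 .$$
\item[(ii)] If $p$ is homogeneous of degree $N$, then
$\|e^{-T\Delta/2}p\|_T^2=T^Np(\partial)p$.
\item[(iii)] For $u\in L^2(M_T)$, the Taylor series of $u*M_T$ at the origin is
$\sum e^{T\Delta/2}u_{N,l}$.
\item[(iv)] Let $u$ be a Hermite polynomial of degree $n$ for $M_T$, and let
$0<t<1$. Then $u(V\pm y)$ is a Hermite polynomial of total degree $n$ for
$M_{(1-t)T}(V)M_{tT}(y)$. Its part of degree $N$ in $V$ has squared norm
$\binom nN(1-t)^Nt^{n-N}\|u\|_T^2$.
\end{itemize}
\end{lemma}

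\begin{proof}
Let $a_i=\sqrt T\,\partial_i$, with adjoint $a_i^*=v_i/\sqrt T-\sqrt T\,\partial_i$.
Then $[a_i,a_k^*]=\delta_{ik}$ and
$$\sum_ia_i^*a_i=\mathcal N,\qquad
\sum_{i,k}a_i^*a_k^*a_ka_i=\mathcal N(\mathcal N-1).$$
Since $v_i\partial_k-v_k\partial_i=a_i^*a_k-a_k^*a_i$, we have in dimension $d$
\begin{equation}\label{casimir}
-\Delta_{\Sp^{d-1}}=\sum_{i,k}\big(a_i^*a_ka_k^*a_i-a_i^*a_ka_i^*a_k\big)
=\mathcal N(\mathcal N+d-2)-T^2\Delta^*\Delta .
\end{equation}
Take $d=3$ and use $|S_2u|^2=|\nabla^2u|^2-\frac13(\Delta u)^2$. This gives
$$TS_1^*S_1=\mathcal N,\qquad
T^2S_2^*S_2=\mathcal N(\mathcal N-1)
-\tfrac13\big(\mathcal N(\mathcal N+1)+\Delta_{\Sp^2}\big),$$
which is (i).

Part (ii) follows from $e^{-T\Delta/2}p=T^{N/2}p(a^*)1$ and the commutation
relations. Part (iii) is clear for polynomials. It extends by density, because each
derivative of $u*M_T$ at the origin is a continuous functional on $L^2(M_T)$.

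For (iv), write $u=e^{-T\Delta/2}p$. Then
$$u(V\pm y)=e^{-(1-t)T\Delta_V/2-tT\Delta_y/2}\big[p(V\pm y)\big],$$
which proves the first claim. Let $\widetilde V$ be a Gaussian copy of $V$ that has
correlation $\varrho\in[0,1]$ with $V$ and is independent of $y$. By Mehler's
formula, the expectation of $u(V\pm y)u(\widetilde V\pm y)$ is
$(\varrho(1-t)+t)^n\|u\|_T^2$. The coefficient of $\varrho^N$ in this expectation is
the required squared norm.
\end{proof}

\subsection{Other dimensions}
In dimension $d\ge2$, put $S_2=\nabla^2-\frac1d\Id\,\Delta$,
$\Phi_0=\frac18M^{-1}\Delta^2M$ and $\Phi_j=S_j\Phi_0$. The Prandtl number is
$\tau_2/\tau_1$, where $\tau_j=(\sL^{-1}\Phi_j,\Phi_j)/\|\Phi_j\|^2$. By
\eqref{casimir}, Lemma~\ref{hermite}(i) holds with
$$m_2(N,l)=\frac{(d-1)N(N-2)+l(l+d-2)}d .$$
Proposition~\ref{diag} and the reduction of Section~\ref{reduc} are unchanged once
the Legendre polynomials are replaced by the zonal harmonics of $\Sp^{d-1}$. For
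$2\le l\le N$, inequality \eqref{key} becomes
$$d\big(m_2(N,l)-N\big)\ge(N-2)\big((d-1)N-d\big)\ge0 .$$
Therefore $D(S_1\chi)\le\frac12D(S_2\chi)$ for $\chi\in\cX_2$. Since
$\|\Phi_2\|^2/\|\Phi_1\|^2=m_2(4,0)/4=2(d-1)/d$, the variational formula gives
$$\Pran\le\frac{d-1}d .$$

\end{document}
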